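\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix,10pt]{revtex4-1}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\hR}{\hat{\mathbf{R}}}

\begin{document}

\title{Optimal Quantum Magnetism with Polar Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which couplings the $t$-$J$-$V$-$W$ model can have when it is implemented with uniformly driven polar molecules. A sum rule for the permanent dipole moment $d$ confines $(J_z,J_\perp,V,W)$ to a convex region, which we give in closed form, and electric and optical fields can approach every point of this region. In particular, each coupling can be set independently anywhere between $-2d^2/11$ and $2d^2/11$, and the strongest dipolar $t$-$J$ model has $J=4d^2/5$, nine times the value originally proposed. The characterization extends to direction-dependent XYZ couplings and gives the optimum $2d^2$ for the Kitaev honeycomb model. Furthermore, we show that weak fields cost at most a universal factor. For any spin, they reproduce at one eighth of its strength every dipolar interaction that unrestricted control can produce, and the constant $1/8$ cannot be improved. Few-level examples without a DC field are presented.
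\end{abstract}

\maketitle

\section{Introduction}

Polar molecules in optical lattices combine long-range interactions with a rotational structure that external fields can manipulate. This makes them natural simulators of quantum magnetism \cite{barnett06,micheli06}, and both spin exchange \cite{yan13} and generalized $t$-$J$ dynamics \cite{carroll25} have been observed. A simulation must compete with heating, loss, and dephasing, so the strength of an engineered interaction matters as much as its form.

In Refs.~\cite{gorshkov11a,gorshkov11b}, Gorshkov \emph{et al.} derived the $t$-$J$-$V$-$W$ model and showed that DC and microwave fields control its four interaction coefficients. The argument for full control \cite{gorshkov11b} uses a small neighborhood of a numerically located point at which all four coefficients vanish. It gives no guarantee on their magnitude, and the authors expected stronger configurations to exist. Later work added direction-dependent couplings and larger spins \cite{manmana13,gorshkov13}, pulsed XYZ models \cite{miller24,lu26}, and tunable $J_z$, $V$, and $W$ for shielded molecules \cite{jozwiak26}. Each of these works studies particular level schemes. To our knowledge, the best strength that any scheme could give has not been determined.

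In the present paper, we find this optimum for every ratio of the couplings. The upper bound covers all uniform fields and all encodings of the spin, and we give protocols that approach it. We then show that arbitrarily weak fields always retain one eighth of the optimum, and that no larger fraction can be guaranteed.

Our approach builds on average Hamiltonian theory \cite{haeberlen68} and on the convex geometry of Hamiltonian simulation \cite{wocjan01,bennett02,masanes02}. For global pulses on a fixed set of levels, Ref.~\cite{choi17} gives a linear program for the best strength and identifies a part of the interaction that pulses cannot change; see Refs.~\cite{scott26,gong26} for recent developments. There the native interaction is an input, whereas here we also optimize over all encodings in the infinite rotor space. We borrow the sign reversal produced by rotating dipoles from Ref.~\cite{giovanazzi02}, and the orientation of molecules by combined static and optical fields from Ref.~\cite{friedrich99}.

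The paper proceeds as follows. In Sec.~\ref{sec:main}, we state the results and discuss their consequences. In Sec.~\ref{sec:region}, we derive the region of couplings, and in Sec.~\ref{sec:strong}, we construct fields that reach it. Section~\ref{sec:weak} treats weak fields, and Sec.~\ref{sec:conc} concludes. The Appendix bounds the error of the many-body evolution.

\section{The optimal couplings and their features}\label{sec:main}

In this Section, we define the problem and state our three results. Their proofs occupy Secs.~\ref{sec:region}--\ref{sec:weak} and the Appendix.

Each molecule is a rigid rotor with Hamiltonian $B\bv N^2$ and dipole moment $d\bv u$, where $\bv u$ is the unit vector along its axis and $\hbar=1$. Spatial axes are labeled $X,Y,Z$, and spin axes $x,y,z$. Two molecules separated by $\bv R=R\hR$ interact via
\begin{equation}
H_{\rm dd}=\frac{d^2}{4\pi\epsilon_0R^3}\sum_{\alpha\beta}Q_{\alpha\beta}\,u_\alpha\otimes u_\beta,\quad Q=1-3\hR\hR^T .
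\end{equation}
Note that $\Tr\,Q=0$. As in Ref.~\cite{gorshkov11b} in the absence of tensor shifts, the molecules occupy the lowest band, obey a hardcore constraint, and tunnel with a state-independent amplitude $t$. The target Hamiltonian is
\begin{align}
H&=-t\sum_{\langle i,j\rangle m}\big[c^\dagger_{im}c_{jm}+{\rm h.c.}\big]+\frac12\sum_{i\ne j}\frac{d^2\,h_{ij}}{4\pi\epsilon_0R_{ij}^3},\nonumber\\
h_{ij}&=\sum_{k=x,y,z}J_kS_i^kS_j^k+Vn_in_j+W(n_iS_j^z+n_jS_i^z),\label{eq:H}
\end{align}
where $m=0,1$ labels the spin states with $S^z=1/2,-1/2$. All couplings are thus measured in units of $d^2$, and they may depend on $\hR_{ij}$. In the \emph{standard model} of Ref.~\cite{gorshkov11b}, $J_x=J_y=J_\perp$ and each coupling is a constant times $1-3\cos^2\theta$, where $\theta$ is the angle between $\hR$ and $\hat{\bv Z}$. For that model, the symbols denote the constants. The diagonal elements of $h$ are
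\begin{align}
U_{00}&=V+W+J_z/4,\qquad U_{01}=V-J_z/4,\nonumber\\
U_{11}&=V-W+J_z/4.
\end{align}

Let us specify the allowed control. A \emph{frame} is an isometry $F$ from the spin space into the internal space of a molecule, which may include nuclear spins. A \emph{protocol} consists of an initial frame and an arbitrary single-molecule Hamiltonian $H_1(\tau)$, both common to all molecules. Let $F(\tau)$ evolve under $H_1$. The two-molecule propagator from $F(0)^{\otimes2}$ to $F(T)^{\otimes2}$ is then $1-iTd^2h/(4\pi\epsilon_0R^3)+O(R^{-6})$, with
\begin{equation}\label{eq:avg}
h(\hR)=\sum_{\alpha\beta}Q_{\alpha\beta}\,\overline{D_\alpha\otimes D_\beta},\qquad D_\alpha=F^\dagger u_\alpha F .
\end{equation}
The bar is the time average over $[0,T]$. We call $h$ the interaction \emph{produced} by the protocol. It is the coefficient of the $1/R^3$ tail, and its definition does not require fast driving. Continuous-wave dressing \cite{gorshkov11b,manmana13,gorshkov13} corresponds to $T\to\infty$.

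For the converse statements we use a stronger notion. Let $E_{\rm dd}=d^2/(4\pi\epsilon_0\ell^3)$, where $\ell$ is the lattice spacing. Fix a finite lattice, the number of molecules, $t/E_{\rm dd}$, $E_{\rm dd}T$, and an accuracy. We say that $h$ is \emph{realized} if, for every such choice and for sufficiently small $E_{\rm dd}/B$, applied fields generate $e^{-iHT}$ on the encoded states to that accuracy in operator norm, in a time whose ratio to $T$ tends to one.

\medskip\noindent\textbf{Result 1.} \emph{Define $\kappa(J)=\max(J,-2J)$ and $s=1-\kappa(J_\perp)/2$. If a protocol produces the standard model, then}
\begin{align}
-s/2\le{}&U_{00},\,U_{11}\le s,\label{eq:r1}\\
3|U_{01}|\le{}&\sqrt{(s+2U_{00})(s+2U_{11})}\nonumber\\
&+\sqrt{(s-U_{00})(s-U_{11})}.\label{eq:r2}
\end{align}
\emph{Conversely, all couplings obeying Eqs.~(\ref{eq:r1}) and (\ref{eq:r2}) are realized by uniform electric and off-resonant optical fields.}

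\medskip
The bound holds even if the standard form is required only for $\hR\perp\hat{\bv Z}$, as in a planar lattice. Other geometries and angular dependences are covered by the next statement.

\medskip\noindent\textbf{Result 2.} \emph{If a protocol produces Eq.~(\ref{eq:H}) on a set of directions $\hR$, then there are real positive semidefinite matrices $\Gamma_x$, $\Gamma_y$ ($3\times3$) and $\Gamma$ ($6\times6$, with $3\times3$ blocks $\Gamma_{mm'}$) such that, on this set,}
\begin{align}
&U_{mm'}=\Tr(Q\Gamma_{mm'}),\qquad J_{x,y}=4\,\Tr(Q\Gamma_{x,y}),\label{eq:s1}\\
&\Tr(\Gamma_{mm}+\Gamma_x+\Gamma_y)\le1\qquad(m=0,1).\label{eq:s2}
\end{align}
\emph{Conversely, all such couplings are realized by the fields of Result 1.}

\medskip
The optimal strength of any model of the form (\ref{eq:H}) is therefore the value of a small semidefinite program. Approaching it in our construction takes strong fields. We therefore also consider $H_1=B\bv N^2-d\,\bv E(\tau)\cdot\bv u$ with $d|\bv E|\le\Omega\ll B$, acting on frames in the rotor space alone.

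\medskip\noindent\textbf{Result 3.} \emph{Let $h(\hR)$ be any interaction produced by any protocol, for any spin $S\ge1/2$. For every $\Omega>0$, the interaction $h/8$ is realized by electric fields with $d|\bv E|\le\Omega$. For no $S$ can $1/8$ be replaced by a larger constant independent of $\Omega$.}

\medskip
Let us discuss some consequences. For $W=0$, Eqs.~(\ref{eq:r1}) and (\ref{eq:r2}) become four inequalities that are linear in $V$ and $J_z$. They combine into
\begin{equation}\label{eq:W0}
\kappa(V)+\tfrac14\kappa(J_z)+\tfrac12\kappa(J_\perp)\le1 .
\end{equation}
The couplings thus share one budget, and a negative coupling costs twice as much as a positive one. For the $t$-$J$ model, $J_z=J_\perp=-4V=J>0$, and Eq.~(\ref{eq:W0}) gives $J\le4/5$. For KRb at $\ell=0.5\,\mu$m, this is $0.31$~kHz, compared with $35$~Hz in Ref.~\cite{gorshkov11b}. Table~\ref{tab} lists further examples.

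Result 1 also makes full control quantitative. Consider the cube $|J_z|,|J_\perp|,|V|,|W|\le\rho$. At the vertex where all four couplings equal $-\rho$, we have $s=1-\rho$ and $U_{00}=-9\rho/4$, so Eq.~(\ref{eq:r1}) requires $\rho\le2/11$. At $\rho=2/11$, substitution shows that all sixteen vertices obey Eqs.~(\ref{eq:r1}) and (\ref{eq:r2}). The region is convex, since protocols can share time. Hence the largest such cube has $\rho=2/11$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Model & Earlier & Optimum & Weak fields\\
\hline
$t$-$J$ & $0.089$ \cite{gorshkov11b} & $4/5$ & $0.193$\\
$t$-$J$-$V$, $V=J/10$ & $0.36$ \cite{gorshkov11b} & $20/17$ & $4/13$\\
$t$-$J_\perp$ & $2/3$ \cite{gorshkov11a} & $2$ & $2/3$\\
Kitaev & $0.0284$ \cite{gorshkov13} & $2$ & $4/9$\\
\end{tabular}
\end{ruledtabular}
\caption{Exchange coupling in units of $d^2$. The earlier values use time-independent dressing. The last column lists the sequences of Sec.~\ref{sec:few}, which use no DC field and only levels with $N\le2$. These sequences are not claimed to be optimal.\label{tab}}
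\end{table}

\section{Derivation of the region}\label{sec:region}

In this Section, we prove the bounds in Results 1 and 2 and show that simple frames saturate them. For spin $1/2$, we expand
\begin{equation}
\bv D=\bv a\,|0\rangle\langle0|+\bv b\,|1\rangle\langle1|+\bv v_x\sigma^x+\bv v_y\sigma^y,
\end{equation}
where the four vectors are real. Comparing Eq.~(\ref{eq:avg}) with Eq.~(\ref{eq:H}) gives
\begin{align}
U_{00}&=\overline{\bv a^TQ\bv a},& U_{11}&=\overline{\bv b^TQ\bv b},\nonumber\\
U_{01}&=\overline{\bv a^TQ\bv b},& J_{x,y}&=4\,\overline{\bv v_{x,y}^TQ\bv v_{x,y}}.\label{eq:coef}
\end{align}
Since $FF^\dagger\le1$ and $\bv u^2=1$, we have $\sum_\alpha D_\alpha^2\le1$. The diagonal elements of this inequality are the sum rules
\begin{equation}\label{eq:sum}
|\bv a|^2+|\bv v_x|^2+|\bv v_y|^2\le1,\quad |\bv b|^2+|\bv v_x|^2+|\bv v_y|^2\le1 .
\end{equation}

To saturate them, we use \emph{oriented frames}. In such a frame, the two eigenstates of $\sigma^k$ point along unit vectors $\bv e$ and $\bv e'$:
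\begin{equation}\label{eq:or}
\bv D=\bv e\,\frac{1+\sigma^k}{2}+\bv e'\,\frac{1-\sigma^k}{2}.
\end{equation}
Section~\ref{sec:strong} shows how to hold them. We need only two kinds. A frame with $k=z$ contributes only to the $U_{mm'}$. A frame with $\bv e'=-\bv e$ has $\bv D=\bv e\,\sigma^k$ and contributes only to $J_k$.

\subsection{The standard model}

We first prove the bound. Averaging over directions $\hR\perp\hat{\bv Z}$ replaces $1-3\cos^2\theta$ by $1$ and $Q$ by
\begin{equation}
Q_0={\rm diag}(-\tfrac12,-\tfrac12,1).
\end{equation}
Let $p=\overline{|\bv v_x|^2+|\bv v_y|^2}$. Since $J_\perp=(J_x+J_y)/2$, Eq.~(\ref{eq:coef}) gives $-p\le J_\perp\le2p$, so that $1-p\le s$.

Let $g^+$ be the time-averaged $2\times2$ Gram matrix of the $Z$ components of $\bv a$ and $\bv b$. Let $g^-$ be that of their projections onto the $X$-$Y$ plane. Then $U=g^+-g^-/2$, and Eq.~(\ref{eq:sum}) gives $g^+_{mm}+g^-_{mm}\le s$. Therefore,
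\begin{equation}
0\le g^+_{mm}\le\frac{s+2U_{mm}}{3},\quad 0\le g^-_{mm}\le\frac{2(s-U_{mm})}{3},
\end{equation}
which implies Eq.~(\ref{eq:r1}). The Cauchy--Schwarz inequality gives $|U_{01}|\le\sqrt{g^+_{00}g^+_{11}}+\frac12\sqrt{g^-_{00}g^-_{11}}$, which implies Eq.~(\ref{eq:r2}).

We now construct an optimal sequence. For $J_\perp\ge0$, we use $\bv D=\hat{\bv Z}\sigma^x$ and $\hat{\bv Z}\sigma^y$, each for a fraction $J_\perp/4$ of the time. For $J_\perp<0$, we use the four frames $\hat{\bv X}\sigma^{x,y}$ and $\hat{\bv Y}\sigma^{x,y}$, each for a fraction $|J_\perp|/4$. Since $Q_{XX}+Q_{YY}=-Q_{ZZ}$, both choices produce the required $J_\perp$ and leave a fraction $s$ of the time.

If $s=0$, we are done. Otherwise, define $\theta_m\in[0,\pi/2]$ by $\cos^2\theta_m=(s+2U_{mm})/(3s)$, and spend the remaining time in frames with $k=z$ and
\begin{align}
\bv e&=(\sin\theta_0\cos\phi,\ \sin\theta_0\sin\phi,\ \cos\theta_0),\nonumber\\
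\bv e'&=\pm(-\sin\theta_1\cos\phi,\ -\sin\theta_1\sin\phi,\ \cos\theta_1).
\end{align}
Averaging over $\phi=0,2\pi/3,4\pi/3$ leaves only the angular dependence $1-3\cos^2\theta$. The diagonal couplings are $s(\cos^2\theta_m-\frac12\sin^2\theta_m)=U_{mm}$, and
\begin{equation}
U_{01}=\pm s\big(\cos\theta_0\cos\theta_1+\tfrac12\sin\theta_0\sin\theta_1\big).
\end{equation}
These are the two extreme values allowed by Eq.~(\ref{eq:r2}), and mixing the signs gives all values in between. Ten oriented frames thus suffice for any point of the region.

\subsection{Direction-dependent couplings}

To prove the bound in Result 2, we set $\Gamma_{x,y}=\overline{\bv v_{x,y}\bv v_{x,y}^T}$ and $\Gamma=\overline{ww^T}$ with $w=(\bv a,\bv b)$. Equations~(\ref{eq:coef}) and (\ref{eq:sum}) then become Eqs.~(\ref{eq:s1}) and (\ref{eq:s2}).

For the converse, we diagonalize $\Gamma_x$. For each unit eigenvector $\bv e$, we use $\bv D=\bv e\,\sigma^x$ for a fraction of the time equal to the eigenvalue. We treat $\Gamma_y$ likewise. This leaves a fraction $s'=1-\Tr(\Gamma_x+\Gamma_y)$. Because $\Tr\,Q=0$, adding nonnegative multiples of the identity to $\Gamma_{00}$ and $\Gamma_{11}$ changes no coupling. We may therefore assume that both blocks have trace $s'$.

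It remains to write $\Gamma$ as a mixture of pairs of unit vectors, for which we use the rotation argument of Ref.~\cite{sturm03}. Write $\Gamma=\sum_{l=1}^6w_lw_l^T$, and let $\Delta(w)$ be the squared length of the first half of $w$ minus that of the second half. Then $\sum_l\Delta(w_l)=0$. If $\Delta(w_1)>0>\Delta(w_2)$, a rotation of the pair $(w_1,w_2)$ preserves $\Gamma$ and, by continuity, can make $\Delta(w_1)$ vanish. After at most five such steps, $w_l=\sqrt{p_l}\,(\bv e_l,\bv e'_l)$ with unit vectors $\bv e_l,\bv e'_l$ and $\sum_lp_l=s'$. The oriented frames with $k=z$ and time fractions $p_l$ then produce the required $U_{mm'}$.

As an example, consider the ferromagnetic Kitaev model of Ref.~\cite{gorshkov13}. It requires the spin-spin interaction $-JS^k_iS^k_j$ along three bond directions $\hR_k$ at $120^\circ$ in the $X$-$Y$ plane. Put $\bv v_z=(\bv a-\bv b)/2$ and $\Gamma_z=\overline{\bv v_z\bv v_z^T}$. Then $J_z=4\Tr(Q\Gamma_z)$, and Eq.~(\ref{eq:sum}) gives $\sum_k\Tr\,\Gamma_k\le1$. Since $\sum_{k'}Q(\hR_{k'})=3Q_0$, we find
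\begin{equation}
J=-12\,\Tr(Q_0\Gamma_k)\le6\,\Tr\,\Gamma_k
\end{equation}
for each $k$, and hence $J\le2$. Equality is reached by using $\bv D=\hR_k\sigma^k$ for a fraction $5/18$ and $\bv D=(\hat{\bv Z}\times\hR_k)\sigma^k$ for a fraction $1/18$, for each $k$.

\section{Holding and changing frames}\label{sec:strong}

Having reduced Results 1 and 2 to oriented frames, we now show how to implement them with applied fields. By continuity, we may assume that $\bv e\neq\bv e'$. To hold the frame (\ref{eq:or}), we use
\begin{equation}\label{eq:hold}
\frac{H_1}{B}=\bv N^2+\lambda^2(1-\bv e\cdot\bv u)(1-\bv e'\cdot\bv u)+\frac\lambda4(\bv e'-\bv e)\cdot\bv u .
\end{equation}
The terms linear in $\bv u$ come from a DC field. An off-resonant beam with linear polarization $\bm\epsilon$ contributes a term proportional to $(\bm\epsilon\cdot\bv u)^2$ through the anisotropic polarizability. Since $\bv u^2=1$, two beams of different frequencies, polarized along principal axes, supply any quadratic form up to a constant.

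We use the harmonic approximation theorem, in its version for Riemannian manifolds \cite{simon83}. It concerns $-\nabla^2+\lambda^2f+\lambda g$, where $f$ and $g$ are smooth and $f\ge0$ has finitely many zeros, all nondegenerate. As $\lambda\to\infty$, the $n$th eigenvalue divided by $\lambda$ tends to the $n$th level of the harmonic oscillators at these zeros, each shifted by the local value of $g$.

In Eq.~(\ref{eq:hold}), the zeros are $\bv e$ and $\bv e'$. With $\omega^2=(1-\bv e\cdot\bv e')/2\le1$, the limiting levels are
\begin{equation}
2\omega(n+1)\mp\omega^2/2,\qquad n=0,1,\dots,
\end{equation}
where the upper sign belongs to $\bv e$. The two lowest are the ground levels of the two wells, and each is simple. The corresponding Gaussians, cut off outside their wells, solve the eigenvalue equation up to $O(\lambda^{1/2})$, while the gaps are of order $\lambda$. The two lowest eigenstates therefore converge in norm to these Gaussians, whose widths tend to zero.

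We assign these two states to the eigenstates of $\sigma^k$. For any $\delta>0$ and large enough $\lambda$, the resulting frame obeys
\begin{equation}\label{eq:inter}
\|u_\alpha F-FD_\alpha\|\le\delta,
\end{equation}
with $\bv D$ given by Eq.~(\ref{eq:or}). Evolution under $H_1$ only attaches phases that commute with $\bv D$, so Eq.~(\ref{eq:inter}) holds for arbitrarily long times. It controls both the couplings and the leakage out of the frame.

To change frames, we use the controllability theorem of Boscain, Caponigro, and Sigalotti \cite{boscain14}. Given finitely many states of a linear rotor, any unitary, and any accuracy, there is a piecewise constant three-component electric field that implements the unitary on those states to that accuracy. The amplitude of the field can be taken arbitrarily small. Its duration does not depend on $E_{\rm dd}$, so the transfers take a vanishing fraction of the time as $E_{\rm dd}/B\to0$. The Appendix combines holds and transfers and completes the proof of Results 1 and 2.

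\section{Weak fields}\label{sec:weak}

In this Section, we prove Result 3. The frames are now held with no field at all, so the molecules rotate freely between transfers. Let $\Pi_N$ project onto rotational level $N$, and let $\bv u^{(N)}=\Pi_N\bv u\,\Pi_{N+1}$. This operator oscillates at the frequency $2B(N+1)$, which is different for each $N$. Averaging Eq.~(\ref{eq:avg}) over the period $\pi/B$ therefore gives
\begin{equation}\label{eq:sec}
h=\sum_{N\alpha\beta}Q_{\alpha\beta}\big[A^{(N)}_\alpha\otimes A_\beta^{(N)\dagger}+{\rm h.c.}\big],\quad \bv A^{(N)}=F^\dagger\bv u^{(N)}F .
\end{equation}
The Appendix shows that any mixture of such interactions is realized, provided that the frames involve finitely many levels. We will need the matrix elements $\mu_{NM}=\langle N,M|u_Z|N+1,M\rangle$, given for $|M|\le N$ by
\begin{equation}
\mu_{NM}^2=\frac{(N+1)^2-M^2}{(2N+1)(2N+3)}
\end{equation}
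and set to zero otherwise.

\subsection{One eighth is always attainable}

Let $|N,M;\bv e\rangle$ be a rotor state quantized along $\bv e$, and define
\begin{equation}
|\bv e\rangle=\big(|N,0;\bv e\rangle+|N+1,0;\bv e\rangle\big)/\sqrt2 .
\end{equation}
Then $\langle\bv e|\bv u^{(N)}|\bv e\rangle=\mu_{N0}\,\bv e/2$, which tends to $\bv e/4$ as $N\to\infty$.

Now let $\bv e$ and $\bv e'$ make a fixed angle $0<\chi<\pi$. The overlap $\langle N,0;\bv e|N,M;\bv e'\rangle$ has modulus $|P_N(\cos\chi)|$ for $M=0$ and $\sin\chi\,|P_N'(\cos\chi)|/\sqrt{N(N+1)}$ for $M=\pm1$, where $P_N$ is the Legendre polynomial. Both vanish as $N\to\infty$. This follows from $P_N(\cos\chi)=O(N^{-1/2})$ and $(1-x^2)P_N'=N(P_{N-1}-xP_N)$. The operator $\bv u$ is bounded and changes $M$ by at most one. Hence
\begin{equation}\label{eq:lim}
\langle\bv e|\bv e'\rangle\to0,\qquad\langle\bv e|\bv u^{(N)}|\bv e'\rangle\to0 .
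\end{equation}

These states can imitate any frame $F$, for any spin. Divide the sphere into finitely many cells of diameter at most $\delta$, and choose a point $\bv e_l$ in each. Let $G_l=F^\dagger\mathbf 1_l(\bv u)F\ge0$, where $\mathbf 1_l$ is the indicator function of cell $l$. Then
\begin{equation}
\sum_lG_l=1,\qquad\Big\|D_\alpha-\sum_le_{l\alpha}G_l\Big\|\le\delta .
\end{equation}
For each spin state $m$, choose a unit vector $\bv e_{lm}$ within $\delta$ of $\bv e_l$, such that no two of these vectors are collinear. Following the Naimark dilation, define
\begin{equation}
F'=\sum_{lm}|\bv e_{lm}\rangle\langle m|\sqrt{G_l}.
\end{equation}
By Eq.~(\ref{eq:lim}), $F'^\dagger F'\to1$ as $N\to\infty$. A vanishing correction thus makes $F'$ a frame within levels $N$ and $N+1$. Its only nonzero matrix in Eq.~(\ref{eq:sec}) is
\begin{equation}
\bv A^{(N)}=\bv D/4+O(\delta)+o(1).
\end{equation}
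In the limit, Eq.~(\ref{eq:sec}) gives $\frac18\sum_{\alpha\beta}Q_{\alpha\beta}D_\alpha\otimes D_\beta$. Any time average in Eq.~(\ref{eq:avg}) is a limit of finite mixtures of frames, so the first part of Result 3 follows.

\subsection{One eighth cannot be improved}

Unrestricted control approaches the pure density-density interaction $V=1$ for any spin, by concentrating all states of the frame near $\hat{\bv Z}$. Any two spin states of a protocol form a spin-$1/2$ protocol. It therefore suffices to prove that weak fields give $V\le1/8+O(\Omega/B)$ for spin $1/2$.

Take $T$ to be a multiple of $\pi/B$, or let $T\to\infty$. In the interaction picture of $B\bv N^2$, a frame changes by at most $\pi\Omega/B$ during one period. The operator $\sum_\alpha(Q_0)_{\alpha\alpha}u_\alpha\otimes u_\alpha$ has norm one. Hence Eq.~(\ref{eq:sec}) with $Q=Q_0$ describes each period with an error of at most $4\pi\Omega/B$.

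Let $\Pi=FF^\dagger$, a projector of rank two. Dropping the $X$ and $Y$ terms, which are nonpositive, we obtain from Eq.~(\ref{eq:sec})
\begin{equation}\label{eq:V}
V=\tfrac14\Tr\,h\le\tfrac12\sum_N|\zeta_N|^2,\qquad\zeta_N=\Tr\big(\Pi u_Z^{(N)}\big).
\end{equation}
For any finite sequence with $\sum_N|\gamma_N|^2=1$, define the finite-rank operator
\begin{equation}
K=\tfrac12\sum_N\big(\gamma_Nu_Z^{(N)}+{\rm h.c.}\big).
\end{equation}
Then ${\rm Re}\sum_N\gamma_N\zeta_N=\Tr(\Pi K)\le k_1+k_2$, where $k_1,k_2\ge0$ are the two largest eigenvalues of $K$.

The operator $K$ conserves $M$ and anticommutes with parity, so its spectrum in each $M$ block is symmetric about zero. The squares of the positive eigenvalues in block $M$ thus sum to $\frac14\sum_N|\gamma_N|^2\mu_{NM}^2$. The eigenvalues $k_1$ and $k_2$ come from at most two blocks. For any $M\ne M'$,
\begin{equation}
\mu_{NM}^2+\mu_{NM'}^2\le\mu_{N0}^2+\mu_{N1}^2=\frac{2(N+1)^2-1}{4(N+1)^2-1}<\frac12 .
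\end{equation}
Therefore $k_1^2+k_2^2\le1/8$, and so $k_1+k_2\le1/2$. Maximizing over $\gamma_N$ gives $\sum_N|\zeta_N|^2\le1/4$. Equation~(\ref{eq:V}) then yields $V\le1/8$, which completes the proof of Result 3.

\subsection{Examples with few levels}\label{sec:few}

For particular models, low rotational levels do better than the guaranteed one eighth. The simplest frame is $\{|0,0\rangle,|1,0;\bv e\rangle\}$. If these two states are the eigenstates of $S^k$, Eq.~(\ref{eq:sec}) gives
\begin{equation}\label{eq:xy}
h=\tfrac23\,(\bv e^TQ\bv e)\,(\bv S_i\cdot\bv S_j-S_i^kS_j^k).
\end{equation}
For $\bv e=\hat{\bv Z}$ and $k=z$, this is the known value $J_\perp=2/3$. Averaging over $k$ instead gives a Heisenberg interaction with $J=4/9$ and $V=W=0$.

For the Kitaev model, we use Eq.~(\ref{eq:xy}) for each $k$, with $\bv e=\hat{\bv Z}\times\hR_k$ for a fraction $8/27$ and $\bv e=\hat{\bv Z}$ for a fraction $1/27$. The weighted sum of $\bv e^TQ\bv e$ is $1/3$ on bond $k$ and $-1/3$ on the other two bonds. Summing over $k$ gives $-\frac49S_i^kS_j^k$ on bond $k$. This is over fifteen times the coupling found in Ref.~\cite{gorshkov13}, and it uses only $N\le1$.

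In the remaining examples, we average each frame over rotations about $\hat{\bv Z}$ by multiples of $2\pi/3$. This leaves the standard angular dependence, whose coefficient is Eq.~(\ref{eq:sec}) with $Q=Q_0$. For the $t$-$J$ model, consider the frame
\begin{equation}
\Big\{\frac{|1,1\rangle+|2,2\rangle}{\sqrt2},\ \frac{|1,0\rangle+|2,1\rangle}{\sqrt2}\Big\}.
\end{equation}
The two $\sigma^+$ transitions have matrix elements $\sqrt{2/5}$ and $\sqrt{1/5}$, and the $\pi$ transition between $|1,1\rangle$ and $|2,1\rangle$ has $\sqrt{1/5}$. The coefficient is therefore
\begin{equation}
\frac{\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y}{40}-\frac{[\sqrt2+1+(\sqrt2-1)\sigma^z]^{\otimes2}}{80}.
\end{equation}
Averaging over the twelve tetrahedral spin rotations gives $W=0$, $V=-(3+2\sqrt2)/80$, and $J_z=J_\perp=(1+2\sqrt2)/60$. We use this sequence for a fraction $20/(26+3\sqrt2)$ of the time and the Heisenberg sequence for the rest. The result is
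\begin{equation}
J_z=J_\perp=-4V=\frac{3+2\sqrt2}{26+3\sqrt2}\approx0.193 .
\end{equation}
Similarly, the frame with states $(|1,\pm1\rangle+|2,\pm1\rangle)/\sqrt2$ gives only $V=1/10$. Using it for a fraction $4/13$ together with the Heisenberg sequence gives $J=10V=4/13$.

Finally, the three levels $|0,0\rangle$, $|1,0\rangle$, and $|1,1\rangle$ already give every ratio of the four couplings. Let $|e\rangle$ be either excited level and $|e'\rangle$ the other. Set $\eta=1$ for $|e\rangle=|1,0\rangle$ and $\eta=-1/2$ for $|e\rangle=|1,1\rangle$. The frame $\{|0,0\rangle,|e\rangle\}$ gives $J_\perp=2\eta/3$. Averaged over the spin axes $x$ and $y$, it gives $J_z=2J_\perp=2\eta/3$. The frame $\{(|0,0\rangle+|e\rangle)/\sqrt2,|e'\rangle\}$ gives $U_{00}=\eta/6$, $U_{11}=U_{01}=0$, and some $J_\perp$. Exchanging its two states gives $U_{11}$ instead of $U_{00}$. Since $\eta$ takes both signs, nonnegative combinations of these frames span the whole coupling space. By comparison, full control in Ref.~\cite{gorshkov11b} uses five levels and a DC field of $2.97B/d$.

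\section{Conclusion}\label{sec:conc}

We found the exact range of the dipolar couplings of the $t$-$J$-$V$-$W$ model and of its direction-dependent XYZ extension. We also showed that weak fields lose at most a factor of eight for any spin, and that this factor is sharp.

The bounds concern the first-order, $1/R^3$ interaction under uniform control. They do not restrict higher-order interactions at short distances \cite{micheli06} or site-dependent driving. The constructions assume a rigid rotor and neglect hyperfine structure and tensor shifts. Moreover, Eq.~(\ref{eq:hold}) approaches the optimum only for $dE\gg B$, so the optimum serves mainly as a benchmark, and Sec.~\ref{sec:few} is closer to experiment. We have not estimated the transfer times, and the value of $E_{\rm dd}/B$ required by our error bound depends on the system size.

Natural extensions include the design of fast transfers, the exact region at a given finite field strength, and the analog of Result 1 for larger spins.

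\appendix*
\section{Error of the many-body evolution}

In this Appendix, we show that the sequences constructed above are realized in the sense of Sec.~\ref{sec:main}. The full Hamiltonian is
\begin{equation}
\sum_jH_1^{(j)}(\tau)+E_{\rm dd}(\mathcal T+\mathcal D),
\end{equation}
where the tunneling $\mathcal T$ and the interaction $\mathcal D$ are bounded. For a single-molecule map $F$, let $F^\otimes$ denote its action on every molecule. It commutes with $\mathcal T$, which acts only on positions. Constants $C$ depend only on the lattice, the number of molecules, $t/E_{\rm dd}$, and $E_{\rm dd}T$.

A sequence consists of $n$ stages with time fractions $p_l$. Stage $l$ has an isometry $F_l$ on a finite-dimensional reference space, a static Hamiltonian $H_l$, and an effective interaction $\mathcal D_l$. We claim that the propagator $\mathcal U$ of a hold of duration $\tau\le T$ obeys
\begin{align}
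\big\|\mathcal UF_l^\otimes-(e^{-iH_l\tau}F_l)^\otimes\,&e^{-iE_{\rm dd}\tau(\mathcal T+\mathcal D_l)}\big\|\nonumber\\
&\le CE_{\rm dd}(\delta\tau+1/B).\label{eq:err}
\end{align}

For strong fields, the reference space is the spin space, $H_l$ is Eq.~(\ref{eq:hold}), and $\mathcal D_l$ is built from Eq.~(\ref{eq:or}). Equation~(\ref{eq:inter}) gives $\|\mathcal DF^\otimes-F^\otimes\mathcal D_l\|\le C\delta$ throughout the hold, and Duhamel's formula gives Eq.~(\ref{eq:err}).

For weak fields, $H_l=B\bv N^2$ and $\delta=0$. In the interaction picture, the Hamiltonian is bounded and has period $\pi/B$. Replacing it by its average $E_{\rm dd}(\mathcal T+\bar{\mathcal D})$ costs $C(E_{\rm dd}/B)^2$ per period and $CE_{\rm dd}/B$ in total. Each term of $\bar{\mathcal D}$ exchanges the values $N$ and $N+1$ between two molecules. Hence $\bar{\mathcal D}$ preserves the space in which all molecules have $N\le L$. We take these levels as the reference space, with $L$ large enough to contain all frames, and identify the spin space with a fixed subspace of it. We extend each frame to a unitary $F_l$ on the reference space and set $\mathcal D_l=(F_l^\otimes)^\dagger\bar{\mathcal D}F_l^\otimes$. This gives Eq.~(\ref{eq:err}).

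In the weak-field case, $\mathcal D_l$ can take molecules out of the spin space. We remove these terms by phase cycling, as in leakage elimination \cite{wu02}. Let $\Lambda$ equal $1$ on the spin space and $e^{2\pi i/3}$ on its complement. We split each stage into three equal parts, with $F_l$, $F_l\Lambda$, and $F_l\Lambda^2$. A two-body term changes the number of molecules outside the spin space by at most two, so every term that changes this number averages to zero. The average $\sum_lp_l\mathcal D_l$ thus preserves the encoded states, and it acts on them as the corresponding mixture of Eq.~(\ref{eq:sec}).

After each hold, we use Ref.~\cite{boscain14} to map $e^{-iH_l\tau}F_l$ to the next isometry with error at most $\varepsilon$. The isometries $e^{-iH_l\tau}F_l$ lie in a compact set as $\tau$ varies, so finitely many transfer fields suffice. Their durations are therefore bounded by some $\tau_0$ that does not depend on $\tau$ or $E_{\rm dd}$. Each transfer adds a many-body error of at most $C(\varepsilon+E_{\rm dd}\tau_0)$.

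We now run through the stages $r$ times, holding stage $l$ for a time $p_lT/r$, and finally return to $F_1$. By the first-order Trotter bound, the result differs from evolution under $E_{\rm dd}(\mathcal T+\sum_lp_l\mathcal D_l)$ for a time $T$ by at most
\begin{equation}
C\big[\delta+1/r+rn(\varepsilon+E_{\rm dd}\tau_0+E_{\rm dd}/B)\big].
\end{equation}
We first choose the frames so that the average interaction is close to the target and $\delta$ is small. We then take $r$ large, $\varepsilon$ small, and finally $E_{\rm dd}$ small. The total error can thus be made arbitrarily small. The added time $rn\tau_0$ is a vanishing fraction of $T\propto1/E_{\rm dd}$, as required.

\end{document}
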